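\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\newcommand{\Rord}{R_{<}}
\newcommand{\cA}{\mathcal{A}}

\title{Short proofs of ordered Ramsey bounds for forests and bounded-degree
    graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    \noindent
    We give short proofs of two recent theorems of Gishboliner and Li:
    \begin{enumerate}[label=(\arabic*), leftmargin=*]
        \item If \(F\) is an \(n\)-vertex ordered forest, then
            \(\Rord(F,F)=O\bigl(n^{1+\lceil\log\chi_<(F)\rceil}\bigr)\).
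        \item If \(H\) is an ordered graph, then \(\Rord(H,K_n)=O_H(n^f)\),
            where \(f\) depends only on the maximum degree and the interval
            chromatic number of \(H\).
    \end{enumerate}
    The original proof of (2) rests on Leeb's classification of the canonical
    orderings of \(r\)-sets. We replace both the classification and the
    embedding built on it by an induction that removes one vertex of \(H\) at a
    time. The exponent is unchanged, and only the number of neighbors to the
    left of each vertex has to be bounded.
\end{abstract}

\section{Introduction}
A graph is \emph{ordered} if its vertices are arranged in a line, from left to
right; a copy of one ordered graph in another must respect this arrangement. The
\emph{ordered Ramsey number} \(\Rord(G,H)\) is the least \(N\) for which one
cannot color the edges of the ordered \(K_N\) red and blue without creating a
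red \(G\) or a blue \(H\). We write \(\chi_<(H)\) for the \emph{interval
chromatic number} of \(H\), the least \(k\) such that \(V(H)\) can be cut into
\(k\) intervals, none of which contains an edge. For sets of vertices, \(A<B\)
means that all of \(A\) lies to the left of all of \(B\). Logarithms are binary.

The general theory of these numbers goes back to Balko, Cibulka, Kr\'al and
Kyn\v{c}l~\cite{BCKK} and to Conlon, Fox, Lee and Sudakov~\cite{CFLS};
see~\cite{Balko} for a survey. Gishboliner and Li~\cite{GL} recently proved two
general upper bounds, one for forests and one for bounded-degree graphs. We
reprove both, using no outside results other than the theorems of Ramsey and
Tur\'an. The new idea is in the proof of the second bound, which is the harder
of the two.

\subsection{Bounds on \texorpdfstring{\(\Rord(F,F)\)}{R<(F,F)}}
Geneson, Holmes, Liu, Neidinger, Pehova and Wass~\cite{GHLNPW} asked whether
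ordered paths of interval chromatic number two have at most quadratic Ramsey
numbers. The following theorem contains a positive answer.

\begin{thm}[{\cite[Theorem~1.1]{GL}}]\label{thm:forest}
    If \(F\) is an ordered forest with \(n\geq2\) vertices and \(H\) is an
    ordered graph with \(m\geq1\) vertices, then
    \[
        \Rord(F,H)\leq 1+(n-1)^{\lceil\log\chi_<(H)\rceil}(m-1).
    \]
    Taking \(H=F\) gives
    \(\Rord(F,F)=O\bigl(n^{1+\lceil\log\chi_<(F)\rceil}\bigr)\).
\end{thm}

A standard halving argument~\cite{BCKK,CFLS} reduces this to the case of
\(K_{a,b}\), the ordered complete bipartite graph with parts \(A<B\) of sizes
\(a\) and \(b\). Gishboliner and Li obtained that case together with Dong and
King.

\begin{thm}[{\cite[Theorem~1.3]{GL}}]\label{thm:bipartite}
    For all \(a,b\geq1\), each ordered forest \(F\) with \(n\geq1\) vertices
    satisfies \(\Rord(F,K_{a,b})\leq1+(n-1)(a+b-1)\).
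\end{thm}

Here we keep the idea of~\cite{GL}, which is to give each vertex of \(F\) an
interval whose length is determined by its left and right degrees. Our only
change is to state the hypothesis so that it survives the deletion of a leaf.
One inductive step then replaces the elimination ordering and the accompanying
candidate sets.

\subsection{Bounds on \texorpdfstring{\(\Rord(H,K_n)\)}{R<(H,Kn)}}
For a fixed unordered graph, Alon, Krivelevich and Sudakov~\cite{AKS} bounded
the Ramsey number against \(K_n\) by a power of \(n\) that depends only on the
maximum degree and the chromatic number. Gishboliner and
Li~\cite[Theorem~1.4]{GL} proved an ordered counterpart, namely the next theorem
under the stronger hypothesis \(\Delta(H)\leq\Delta\). As in their paper, put
\[
    D(\Delta,k):=k(6\Delta)^{(2\Delta)^{k-2}}.
\]
We take \(k\geq2\), since \(\chi_<(H)=1\) means that \(H\) has no edges.

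\begin{thm}\label{thm:main}
    Let \(\Delta\geq1\) and \(k\geq2\). Suppose that \(H\) is an ordered graph
    with \(\chi_<(H)\leq k\) in which each vertex has at most \(\Delta\)
    neighbors to its left. Then, for some constant \(C_H\) and all \(n\geq1\),
    \[
        \Rord(H,K_n)\leq C_H\,n^{(k-1)D(\Delta,k)}.
    \]
\end{thm}

When \(k=2\), earlier work of Janzer, Janzer, Magnan and Methuku~\cite{JJMM}
gives the far smaller exponent \(\Delta+o(1)\). For general \(k\), the only
previous proof we know of is the one in~\cite{GL}. It finds \(H\) in an arbitrary
ordering of a graph whose vertices are sets of \(k\) different sizes, joined by
inclusion. First, Leeb's canonization theorem (see~\cite{RRSSS}) makes the order
on the sets of each size lexicographic, up to permuting and reversing
coordinates. The ground set is then laid out in \(k^2\) intervals according to
the leading coordinates and their signs, a selection lemma matches the set sizes
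with the parts of \(H\), and each vertex receives a private interval that
controls its leading coordinate.

We use the same inclusion graph, but need no description of the order. In
\emph{any} ordering of the \(r\)-subsets of a set, the supersets of a set \(S\)
with \(|S|\leq r/2\) span an interval. Any two of these intervals meet, so all of
them share a point; this is Helly's theorem on the line. Ramsey's theorem
gives a large set whose \(r\)-subsets all lie on one side of that point. We
embed all but one vertex of \(H\) there by induction, and the remaining vertex
goes on the other side. The selection lemma is not needed either, because
dependent random choice can be made to place the \(k\) set sizes in the right
order.

The same induction also recovers the structural result of~\cite{GL}, with the
same bound.

\begin{thm}[{\cite[Theorem~1.5]{GL}}]\label{thm:degeneracy}
    Let \(\Delta\geq1\) and \(k\geq2\). Each ordered graph \(H\) with
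    \(\Delta(H)\leq\Delta\) and \(\chi_<(H)\leq k\) is contained in all
    orderings of some \(D(\Delta,k)\)-degenerate graph.
\end{thm}

\paragraph*{Attribution.} Construction~\ref{con:inclusion} is due to Gishboliner
and Li, as is the greedy choice that ends the proof of
Theorem~\ref{thm:degeneracy} (see~\cite[Lemma~3.4]{GL}). Lemma~\ref{lem:drc}
adapts the dependent random choice argument of~\cite[Theorem~4.1]{AKS} to ordered
graphs. Applying Ramsey's theorem to a coloring of sets by ``left'' and ``right''
has a precedent in~\cite{JJMM}, where the sides refer to a random chain of nested
blocks.

\section{Proof of Theorem~\ref{thm:forest}}

We begin with the bipartite case.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
    Fix a coloring of \(K_N\) with no blue \(K_{a,b}\). For a vertex \(x\) of an
    ordered forest \(F\), write \(d^-(x)\) and \(d^+(x)\) for its left and right
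    degrees. We claim that if sets \(V_x\subseteq V(K_N)\), \(x\in V(F)\),
    satisfy \(V_x<V_y\) for \(x<y\) and
    \begin{equation}\label{eq:sizes}
        |V_x|\geq1+(b-1)d^-(x)+(a-1)d^+(x),
    \end{equation}
    then some red copy of \(F\) places each \(x\) in \(V_x\). This suffices,
    since the right-hand sides of \eqref{eq:sizes} add up to
    \(n+(a+b-2)e(F)\leq1+(n-1)(a+b-1)\).

    We induct on \(|F|\). The claim is clear if \(F\) has no edges. Otherwise,
    take a leaf \(x\) with neighbor \(y\). We may assume that \(x<y\), by
    reversing all orders and exchanging \(a\) and \(b\) if necessary. Then
    \(|V_x|\geq a\), so at most \(b-1\) vertices of \(V_y\) send only blue edges
    to \(V_x\). Discard them. Deleting \(x\) lowers \(d^-(y)\) by one, so
    \eqref{eq:sizes} holds for \(F-x\), and induction gives a red copy of
    \(F-x\). The image of \(y\) has a red neighbor in \(V_x\), which we take as
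    the image of \(x\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
    We show by induction on \(r\geq0\) that \(\chi_<(H)\leq2^r\) implies
    \(\Rord(F,H)\leq1+(n-1)^r(m-1)\). An edgeless \(H\) has
    \(\Rord(F,H)\leq m\). Any other \(H\) has \(r\geq1\) and can be cut into
    nonempty induced subgraphs \(H_1<H_2\) of interval chromatic number at most
    \(2^{r-1}\). Put \(a=\Rord(F,H_1)\) and \(b=\Rord(F,H_2)\). In a coloring
    with no red \(F\), any blue \(K_{a,b}\) has a blue \(H_1\) in its left part
    and a blue \(H_2\) in its right part, and so yields a blue \(H\). Hence
    Theorem~\ref{thm:bipartite} gives \(\Rord(F,H)\leq1+(n-1)(a+b-1)\), and by
    induction
    \[
        a+b-1\leq1+(n-1)^{r-1}(m-2)\leq(n-1)^{r-1}(m-1).\qedhere
    \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix \(\Delta\geq1\) and \(k\geq2\). We work with the following graph.

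\begin{construction}[\cite{GL}]\label{con:inclusion}
    Put \(r_i=(2\Delta)^{i-1}\). For a finite set \(X\), the graph \(G(X)\) has
    \emph{levels} \(V_i=\binom{X}{r_i}\), \(1\leq i\leq k\), and two sets are
    joined when one is a proper subset of the other.
\end{construction}

Each level is independent, and the number of neighbors that a member of \(V_i\)
has in lower levels is
\begin{equation}\label{eq:degree}
    \sum_{j<i}\binom{r_i}{r_j}
    \leq k\binom{r_k}{r_{k-1}}
    \leq k(2e\Delta)^{r_{k-1}}
    \leq D(\Delta,k).
\end{equation}

We need two lemmas. The first takes care of the order within each level, and the
second of the order between levels.

\begin{lem}\label{lem:embedding}
    Let \(H\) be an ordered graph, partitioned into independent and possibly
    empty intervals \(I_1<\dots<I_k\), in which each vertex has at most
    \(\Delta\) neighbors to its left. Then there is an \(M\) with the following
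    property. For every finite \(X\) with \(|X|\geq M\) and every linear order
    \(\prec\) on the vertices of \(G(X)\), some homomorphism
    \(\phi\colon H\to G(X)\) maps each \(I_i\) into \(V_i\) and is strictly
    increasing on each \(I_i\).
\end{lem}

Such a \(\phi\) is injective, because the levels are disjoint.

\begin{lem}\label{lem:drc}
    Let \(D,\ell\geq1\), and let \(G\) be a graph partitioned into independent
    sets \(V_1,\dots,V_\ell\), where each vertex has at most \(D\) neighbors in
    the sets preceding its own. Then there is a \(C\geq1\) such that, for all
    \(n\geq1\) and \(N\geq Cn^{(\ell-1)D}\), every coloring of the ordered
    \(K_N\) with no blue \(K_n\) has a red copy of \(G\) in which
    \(V_1<\dots<V_\ell\).
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Cut \(H\) into independent intervals \(I_1<\dots<I_k\), take \(M\) from
    Lemma~\ref{lem:embedding}, and let \(G=G([M])\) and \(D=D(\Delta,k)\). By
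    \eqref{eq:degree} and Lemma~\ref{lem:drc}, a coloring of \(K_N\) with
    \(N\geq Cn^{(k-1)D}\) and no blue \(K_n\) has a red copy of \(G\) with
    \(V_1<\dots<V_k\). Apply Lemma~\ref{lem:embedding} to the order that this
    copy inherits from \(K_N\). The resulting map is increasing on all of
    \(V(H)\), so it gives a red ordered copy of \(H\).
\end{proof}

We now prove the lemmas. The first uses Ramsey's theorem~\cite{Ramsey}: for all
\(r,t\) there is an \(R^{(r)}(t)\) such that, if the \(r\)-subsets of a set of at
least that size are colored with two colors, then some \(t\)-subset has all its
\(r\)-subsets in one color.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
    We induct on \(|H|\), the empty graph being trivial. Let \(I_i\) be the last
    nonempty interval, let \(v\) and \(w\) be its leftmost and rightmost vertices
    (possibly \(v=w\)), and put \(r=r_i\). Choose \(M'\) that works for both
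    \(H-v\) and \(H-w\), with the inherited partitions, and set
    \(M=r+R^{(r)}(M')\). Let \(X\) and \(\prec\) be given.

    Call \(S\subseteq X\) \emph{small} if \(|S|\leq r/2\). For small \(S\), let
    \(\first(S)\) and \(\last(S)\) be the first and last members of \(V_i\),
    under \(\prec\), that contain \(S\). Any two small sets \(S,T\) lie in a
    common member of \(V_i\), so \(\first(T)\preceq\last(S)\). Therefore the
    \(\prec\)-largest of the sets \(\first(T)\), call it \(P\), satisfies
    \begin{equation}\label{eq:helly}
        \first(S)\preceq P\preceq\last(S)
        \qquad\text{for every small }S.
    \end{equation}
    By Ramsey's theorem, there is a set \(Y\subseteq X\setminus P\) of size
    \(M'\) whose \(r\)-subsets either all precede \(P\) or all follow \(P\).

    Suppose that they all precede \(P\). Take \(\phi\colon H-w\to G(Y)\) from the
    induction hypothesis, applied to the restriction of \(\prec\), and let \(S\)
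    be the union of the images of the neighbors of \(w\). These neighbors lie in
    \(I_1\cup\dots\cup I_{i-1}\), so there are at most \(\Delta\) of them and
    each image has size at most \(r/(2\Delta)\). Thus \(S\) is small, and we put
    \(\phi(w)=\last(S)\). This set properly contains the image of every neighbor
    of \(w\). By \eqref{eq:helly}, it comes after all \(r\)-subsets of \(Y\), and
    hence after the images of the other vertices of \(I_i\), as required.

    If the \(r\)-subsets of \(Y\) all follow \(P\), embed \(H-v\) in \(G(Y)\)
    instead, let \(S\) be the union of the images of the neighbors of \(v\), and
    put \(\phi(v)=\first(S)\). The verification is symmetric.
\end{proof}

The second lemma uses Tur\'an's theorem~\cite{Turan}, in the form that a graph
with \(N\) vertices and average degree \(d\) has an independent set of size at
least \(N/(d+1)\). In particular, if \(N\geq2n\), then a coloring of \(K_N\) with
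no blue \(K_n\) has at least \(N^2/(4n)\) red edges.

\begin{proof}[Proof of Lemma~\ref{lem:drc}]
    Put \(g=|G|\) and induct on \(\ell\). If \(\ell=1\), then \(G\) has no edges
    and \(C=g+1\) works. For \(\ell\geq2\), let \(C'\) be the constant for
    \(G-V_\ell\), and set \(C=4^D(C'+g^D)\). Note that \(N\geq2n\).

    Identify \(V(K_N)\) with \([N]\). Choose \(x_1,\dots,x_D\in[N]\) uniformly
    and independently, and let \(x\) be the smallest of them. Let \(U\) consist
    of the vertices \(u<x\) joined in red to every \(x_j\). If \(d^+(u)\) counts
    the red neighbors of \(u\) to its right, then \(\sum_ud^+(u)\geq N^2/(4n)\),
    so convexity gives
    \[
        \mathbb{E}|U|=\sum_{u}\left(\frac{d^+(u)}{N}\right)^{D}
        \geq\frac{N}{(4n)^D}\geq C'n^{(\ell-2)D}+g^D.
    \]
    Call a tuple in \([N]^D\) \emph{bad} if its entries lie in \(U\) and have
    fewer than \(g\) common red neighbors in \([x,N]\). For a given tuple to be
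    bad, each \(x_j\) must be among the (at most) \(g\) rightmost common red
    neighbors of its entries. This has probability at most \((g/N)^D\), so the
    expected number of bad tuples is at most \(g^D\). Hence, for some choice of
    the \(x_j\), deleting from \(U\) one entry of each bad tuple leaves a set
    \(W\) with \(|W|\geq C'n^{(\ell-2)D}\). Any set of at most \(D\) vertices of
    \(W\) then has at least \(g\) common red neighbors in \([x,N]\).

    By induction, \(W\) contains a red copy of \(G-V_\ell\) with
    \(V_1<\dots<V_{\ell-1}\). Send each vertex of \(V_\ell\) in turn to an unused
    vertex of \([x,N]\) joined in red to the images of all its neighbors. Since
    \(W<[x,N]\), this completes the required copy of \(G\).
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. In
Theorem~\ref{thm:degeneracy} the levels may be interleaved. We deal with this by
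embedding one copy of \(H\) for each way of assigning its intervals to the
levels.

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
    The edgeless case is trivial and \(D(\Delta,k)\) increases with \(k\), so we
    may assume that \(H\) consists of nonempty independent intervals
    \(I_1<\dots<I_k\). Let \(H^*\) be a disjoint union of copies \(H_\tau\) of
    \(H\), one for each permutation \(\tau\) of \([k]\). Let \(B_{i,j}\) be the
    union of the copies of \(I_j\) in those \(H_\tau\) with \(\tau(j)=i\). Order
    \(H^*\) so that the sets \(B_{i,j}\) are intervals, arranged
    lexicographically by \((i,j)\), and each copy of each \(I_j\) keeps its own
    order. The \(k\) intervals \(B_{i,1}\cup\dots\cup B_{i,k}\) are independent,
    as each meets every \(H_\tau\) in a single part. Since
    \(\Delta(H^*)\leq\Delta\), Lemma~\ref{lem:embedding} applies to \(H^*\) and
    gives some \(M\). The graph \(G([M])\) is \(D(\Delta,k)\)-degenerate by
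    \eqref{eq:degree}.

    Given an ordering \(\prec\) of this graph, take \(\phi\) from the lemma and
    put \(\cA_{i,j}=\phi(B_{i,j})\), so that
    \(\cA_{i,1}\prec\dots\prec\cA_{i,k}\) for each \(i\). For \(j=1,\dots,k\) in
    turn, let \(\tau(j)\) be the index \(i\notin\{\tau(1),\dots,\tau(j-1)\}\)
    for which \(\max\cA_{i,j}\) comes first. For \(j<k\) we then have
    \[
        \max\cA_{\tau(j),j}\preceq\max\cA_{\tau(j+1),j}
        \prec\min\cA_{\tau(j+1),j+1}.
    \]
    Now \(\phi\) maps the \(j\)th interval of \(H_\tau\) increasingly into
    \(\cA_{\tau(j),j}\), so the image of \(H_\tau\) is an ordered copy of \(H\).
\end{proof}

\end{document}
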